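\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HU}{\mathcal{H}_{U}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title[Wold decomposition for filters of scale $N$]{Isometries, rotations and
the Wold decomposition for wavelet filters of scale $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and elementary proof of the theorem of Bratteli
and Jorgensen on isometries of $L^{2}(\T)$ of the form
$(S_{m}\xi)(z)=m(z)\xi(z^{N})$: the unitary part of $S_{m}$ has dimension at
most one, and it is nonzero exactly when $m$ is a coboundary up to a phase
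factor. The dimension bound comes from a two-term algebraic identity, and the
rest from the Riemann--Lebesgue lemma. No transfer operator, ergodic theorem or
martingale is needed. The same two steps apply to matrix-valued filters, and we
also recover the fact that the isometries attached to a wavelet are shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intr}

We return to the isometries which Bratteli and Jorgensen used in \cite{BrJo97}
to link wavelets of scale $N\ge 2$ with representations of the Cuntz algebra
$\mathcal{O}_{N}$. Our goal is to prove their main theorem on these
isometries, \cite[Theorem 3.1]{BrJo97}, from first principles. This is done in
Section \ref{WoldSm}. Sections \ref{WoldSc} and \ref{Wave} treat the matrix
case and the application to wavelets, and are not needed for the main proof.

Recall that $\mathcal{O}_{N}$ is generated by $N$ isometries whose range
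projections add up to the identity \cite{Cun77}. Let $\T$ be the unit circle
with normalized Haar measure $dz$, and put $\rho=e^{2\pi i/N}$. A
multiresolution wavelet of scale $N$ provides functions $m_{0},\dots,m_{N-1}$
on $\T$ such that the matrix
\begin{equation}\label{unitary}
N^{-1/2}\bigl(m_{i}(\rho^{k}z)\bigr)_{i,k=0}^{N-1}
\end{equation}
is unitary for almost all $z$. The generators of $\mathcal{O}_{N}$ are then
represented on $L^{2}(\T)$ by $S_{m_{0}},\dots,S_{m_{N-1}}$, where
\begin{equation}\label{Sm}
(S_{m}\xi)(z)=m(z)\xi(z^{N}).
\end{equation}
A single operator $S_{m}$ is an isometry precisely when
\begin{equation}\label{filter}
\frac{1}{N}\sum_{w^{N}=z}|m(w)|^{2}=1\quad\text{for almost all }z.
\end{equation}

For an isometry $S$ on a Hilbert space $\mathcal{H}$, put
\begin{equation}\label{HU}
\HU=\HU(S)=\bigcap_{k\ge 1}S^{k}\mathcal{H}.
\end{equation}
Since $S$ is injective and the ranges decrease, $S\HU=\HU$. The restriction of
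$S$ to $\HU$ is the unitary part in the Wold decomposition of $S$
\cite{SzFo70}, and $S$ is called a \emph{shift} if $\HU=\{0\}$. The theorem of
Bratteli and Jorgensen, which is Theorem \ref{main} below, determines
$\HU(S_{m})$ for every measurable $m$ satisfying \eqref{filter}. It underlies
their realization of the wavelet representations on a Hardy space.

Let us describe the earlier proofs. For a unit vector $\xi\in\HU(S_{m})$,
consider the averages
\begin{equation}\label{averages}
\frac{1}{N^{k}}\sum_{\omega^{N^{k}}=1}|\xi(\omega z)|^{2}.
\end{equation}
In \cite{BrJo97}, a computation with the projections $S_{m}^{k}S_{m}^{*k}$ and
the transfer operator relates these averages to the partial products of
$\prod_{j\ge0}|m(z^{N^{j}})|^{2}$. The averages converge almost everywhere, by
an adaptation of the proof of Birkhoff's theorem, and a study of the infinite
product then gives the result. Dutkay and Jorgensen
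\cite[Theorem 3.9]{DuJo06} proved, for a wider class of endomorphisms, that
$S_{m}$ is a shift unless $|m|=1$; their argument uses an averaging property
and a bound on the exponential rate of the same products. Baggett, Larsen,
Merrill, Packer and Raeburn \cite{BLMPR09} derived the convergence of
\eqref{averages} from the reverse martingale theorem. On this basis the whole
theorem was proved for compact abelian groups in \cite[Section 3]{BLPRR10},
with the help of Egorov's theorem and Poincar\'e recurrence, and it is
emphasized there that the result is not elementary. The closest argument to
ours is that of Baggett, Furst, Merrill and Packer \cite[Section 2]{BFMP09},
who treat matrix filters. They first bound $\dim\HU$, using an iterated form of
\eqref{filter} and the reverse martingale theorem. They then use the same
convergence, together with ergodicity, to show that an eigenvector has constant
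modulus.

We keep the order of the two steps in \cite{BFMP09}, but prove each of them
differently, and the averages \eqref{averages} never appear. The key
observation is that any two vectors $\xi,\eta\in\HU(S_{m})$ satisfy
\[
\xi(z)\eta(\omega z)=\eta(z)\xi(\omega z)
\]
whenever $\omega^{N^{k}}=1$ for some $k$. The function $m$ contributes the same
factor to both sides, so nothing needs to be known about its size or its zeros.
Since these $\omega$ are dense in $\T$, the vectors $\xi$ and $\eta$ are
proportional.

We have not seen this identity used in the present connection, but the other
ingredients are borrowed. The density of the $N$-adic rotations is used in
\cite[Section 4]{BrJo97} and \cite[Section 3]{BLPRR10} to show that $|\xi|$ is
constant, once the filter is known to have unitary values. Our second step is
modeled on the textbook proof by Fourier series that $z\mapsto z^{N}$ is
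ergodic \cite[Chapter 1]{Wal82}.

\section{The Wold decomposition of isometries $S_{m}$ on $L^{2}(\T)$}
\label{WoldSm}

Fix $N\ge2$ and a measurable function $m:\T\to\C$ such that the operator
$S=S_{m}$ in \eqref{Sm} is an isometry of $L^{2}(\T)$. Inner products are
linear in the second variable. Iterating \eqref{Sm} gives
\begin{equation}\label{power}
(S^{k}f)(z)=m^{(k)}(z)f(z^{N^{k}}),\qquad
m^{(k)}(z)=m(z)m(z^{N})\cdots m(z^{N^{k-1}}).
\end{equation}
By a \emph{coboundary} we mean a function of the form $\xi(z)\xi(z^{N})^{-1}$
with $\xi:\T\to\T$ measurable.

\begin{theorem}[Bratteli--Jorgensen]\label{main}
The space $\HU=\HU(S_{m})$ has dimension zero or one. It has dimension one if
and only if the following two conditions hold.
\begin{align}
&\text{$|m(z)|=1$ for almost all $z\in\T$.}\label{condA}\\
&\text{There are a measurable $\xi:\T\to\T$ and a $\lambda\in\T$ with}
\label{condB}\\
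&\qquad m(z)\xi(z^{N})=\lambda\xi(z)\quad\text{for almost all $z\in\T$.}\notag
\end{align}
When they hold, $\HU=\C\xi$. Thus $S_{m}$ fails to be a shift exactly when
$\bar\lambda m$ is a coboundary for some $\lambda\in\T$.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{dim}
Any two vectors $\xi,\eta\in\HU$ are linearly dependent.
\end{lemma}

\begin{proof}
Let $k\ge1$, and write $\xi=S^{k}f$ and $\eta=S^{k}g$. If $\omega^{N^{k}}=1$,
then
\begin{equation}\label{swap}
\xi(z)\eta(\omega z)=\eta(z)\xi(\omega z)\quad\text{for almost all }z,
\end{equation}
because by \eqref{power} both sides equal
$m^{(k)}(z)\,m^{(k)}(\omega z)\,f(z^{N^{k}})\,g(z^{N^{k}})$.

As $k$ varies, these $\omega$ form a dense subset of $\T$. Rotation is
continuous in $L^{2}(\T)$, so by the Cauchy--Schwarz inequality both sides of
\eqref{swap}, as elements of $L^{1}(\T)$, depend continuously on $\omega$.
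Hence \eqref{swap} holds for every $\omega\in\T$. By Fubini's theorem and the
substitution $w=\omega z$,
\[
\xi(z)\eta(w)=\eta(z)\xi(w)\quad\text{for almost all }(z,w)\in\T^{2}.
\]
If $\xi\ne0$, we can fix a $w$ with $\xi(w)\ne0$ for which this holds for
almost all $z$. Then $\eta=(\eta(w)/\xi(w))\,\xi$.
\end{proof}

\begin{lemma}\label{eigen}
If $S\xi=\lambda\xi$ and $\|\xi\|_{2}=1$, then $|\lambda|=1$ and $|\xi(z)|=1$
for almost all $z$.
\end{lemma}

\begin{proof}
As $S$ is an isometry, $|\lambda|=1$. For $j\in\Z$ put
$c_{j}=\int_{\T}z^{j}|\xi(z)|^{2}\,dz$. Since $S$ preserves inner products and
$S(z^{j}\xi)=z^{Nj}S\xi$, we have
\begin{equation}\label{coeff}
c_{j}=\ip{\xi}{z^{j}\xi}=\ip{S\xi}{z^{Nj}S\xi}=\ip{\xi}{z^{Nj}\xi}=c_{Nj}.
\end{equation}
For $j\neq0$, the Riemann--Lebesgue lemma now gives
$c_{j}=\lim_{k}c_{N^{k}j}=0$, while $c_{0}=1$. So the integrable function
$|\xi|^{2}$ has the same Fourier coefficients as the constant $1$, and equals
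it almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
By Lemma \ref{dim}, $\dim\HU\le1$. Suppose that $\HU=\C\xi$ with
$\|\xi\|_{2}=1$. Since $\HU$ is invariant under $S$, there is a scalar
$\lambda$ with $m(z)\xi(z^{N})=\lambda\xi(z)$ almost everywhere. By Lemma
\ref{eigen} this is \eqref{condB}, and taking absolute values gives
\eqref{condA}.

Conversely, if \eqref{condB} holds, then $\xi=S^{k}(\lambda^{-k}\xi)$ for all
$k$. Thus $\xi$ is a nonzero vector in $\HU$, and $\HU=\C\xi$ by Lemma
\ref{dim}. Finally, \eqref{condB} says precisely that $\bar\lambda m$ is a
coboundary.
\end{proof}

\section{The Wold decomposition of isometries $S_{C}$ on
$L^{2}(\T;\C^{n})$}\label{WoldSc}

We now replace $m$ by a bounded measurable function $C:\T\to M_{n}(\C)$, and
define
\begin{equation}\label{SC}
(S_{C}\xi)(z)=C(z)\xi(z^{N}),\qquad\xi\in L^{2}(\T;\C^{n}).
\end{equation}
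The description of $\HU(S_{C})$ below was obtained in
\cite[Theorem 4.1]{BrJo97} under the stronger assumption that $C(z)$ is unitary
almost everywhere. Without that assumption it follows from the results and
proofs of \cite[Section 2]{BFMP09}. Our argument carries over because
\eqref{swap} expresses the vanishing of a $2\times2$ determinant.

\begin{theorem}\label{matrix}
Assume that $S_{C}$ is an isometry, and let $d=\dim\HU(S_{C})$. Then $d\le n$.
If $d>0$, there are a measurable function $\Delta$ from $\T$ into the
$n\times d$ matrices and a unitary $U_{0}\in M_{d}(\C)$ such that
\begin{equation}\label{Delta}
\Delta(z)^{*}\Delta(z)=1_{d},\qquad C(z)\Delta(z^{N})=\Delta(z)U_{0}
\end{equation}
for almost all $z$, and $\HU(S_{C})=\{\Delta(\,\cdot\,)v\mid v\in\C^{d}\}$.
\end{theorem}

\begin{proof}
Identify $L^{2}(\T;\C^{n})$ with $L^{2}(X)$, where $X=\T\times\{1,\dots,n\}$.
Suppose that $\xi_{0},\dots,\xi_{n}\in\HU$ are orthonormal, and put
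\[
D(x_{0},\dots,x_{n})=\det\bigl(\xi_{s}(x_{r})\bigr)_{r,s=0}^{n}.
\]
The terms in the expansion of this determinant are orthonormal in
$L^{2}(X^{n+1})$, so $D\neq0$.

Fix indices $i_{0},\dots,i_{n}\in\{1,\dots,n\}$ and $N^{k}$-th roots of unity
$\omega_{0},\dots,\omega_{n}$. As in \eqref{power}, write
$\xi_{s}(z)=C^{(k)}(z)f_{s}(z^{N^{k}})$. Then $\xi_{s}(\omega_{r}z,i_{r})$ is
the product of row $i_{r}$ of $C^{(k)}(\omega_{r}z)$ with the column
$f_{s}(z^{N^{k}})$. The $(n+1)\times(n+1)$ matrix with these entries therefore
factors through $\C^{n}$, and
\begin{equation}\label{det}
D\bigl((\omega_{0}z,i_{0}),\dots,(\omega_{n}z,i_{n})\bigr)=0
\quad\text{for almost all }z.
\end{equation}
Every point of $\T^{n+1}$ is the limit of a sequence of such tuples
$(\omega_{r})$. Along the sequence the matrix entries converge in $L^{2}(\T)$,
and hence almost everywhere along a subsequence. So \eqref{det} holds for all
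$(\omega_{r})\in\T^{n+1}$. By Fubini's theorem $D=0$, a contradiction. Thus
$d\le n$.

The unitary operator $S_{C}|_{\HU}$ now has an orthonormal basis of
eigenvectors $\xi_{1},\dots,\xi_{d}$, with eigenvalues
$\lambda_{1},\dots,\lambda_{d}\in\T$. For fixed $a$ and $b$, put
$c_{j}=\ip{\xi_{a}}{z^{j}\xi_{b}}$. The computation \eqref{coeff} gives
$c_{j}=\bar\lambda_{a}\lambda_{b}c_{Nj}$, so $|c_{j}|=|c_{N^{k}j}|\to0$ for
$j\ne0$. Hence $\xi_{a}(z)^{*}\xi_{b}(z)=c_{0}=\delta_{ab}$ almost everywhere.
Let $\Delta$ have columns $\xi_{1},\dots,\xi_{d}$, and let
$U_{0}=\operatorname{diag}(\lambda_{1},\dots,\lambda_{d})$.
\end{proof}

\section{The isometries coming from wavelets of scale $N$}\label{Wave}

Let $\varphi\in L^{2}(\R)$ be the father function of a multiresolution wavelet
of scale $N$, with filters $m_{0},\dots,m_{N-1}$. Besides the unitarity of
\eqref{unitary}, we use only the scaling relation and the orthonormality of the
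integer translates of $\varphi$. In terms of the unitary Fourier transform,
these say that
\begin{equation}\label{father}
\sqrt{N}\,\hat\varphi(Nt)=m_{0}(e^{-it})\hat\varphi(t),\qquad
\sum_{k\in\Z}|\hat\varphi(t+2\pi k)|^{2}=\frac{1}{2\pi}
\end{equation}
for almost all $t$. The following consequence of Theorem \ref{main} is also due
to Bratteli and Jorgensen; see \cite[Lemma 9.3]{BrJo97} and
\cite[Corollary 4.2]{BrJo96}.

\begin{corollary}\label{wavelet}
Each of the isometries $S_{m_{0}},\dots,S_{m_{N-1}}$ is a shift.
\end{corollary}

\begin{proof}
Otherwise $|m_{i}|=1$ almost everywhere for some $i$, by Theorem \ref{main}.
Then $|m_{0}|^{2}\le N-1$ almost everywhere. This is clear if $i=0$, and for
$i\ne0$ it holds because the first column of \eqref{unitary} is a unit vector.
The first relation in \eqref{father} now gives
\[
N\|\hat\varphi\|_{\infty}^{2}\le(N-1)\|\hat\varphi\|_{\infty}^{2}.
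\]
This is impossible, since $0<\|\hat\varphi\|_{\infty}<\infty$ by the second
relation.
\end{proof}

\section{Concluding remarks}\label{Conc}

Little about the circle was used in Section \ref{WoldSm}. Let $K$ be a compact
metrizable abelian group, and let $\sigma$ be a continuous surjective
endomorphism of $K$ such that $\bigcup_{k}\ker\sigma^{k}$ is dense, as in
\cite{BLPRR10}. Then Theorem \ref{main} holds, with the same proof, for
isometries $\xi\mapsto m\cdot(\xi\circ\sigma)$ of $L^{2}(K)$. In Lemma
\ref{dim} one takes $\omega\in\ker\sigma^{k}$. In Lemma \ref{eigen} one
replaces $z^{j}$ by a character $\chi\ne1$, and the Riemann--Lebesgue lemma
applies because the characters $\chi\circ\sigma^{k}$ are distinct. Indeed, if
two of them agreed, surjectivity would give $\chi=\chi\circ\sigma^{p}$ for some
$p\ge1$. Then $\chi$ would be trivial on every $\ker\sigma^{k}$, and hence on
$K$.

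The argument does rely on the group structure, and we make no claim for the
more general endomorphisms of \cite{DuJo06}. Nor have we treated the variable,
possibly infinite, multiplicities allowed in \cite{BFMP09}.

\end{document}
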